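\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\td}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Axi-symmetric quasi-Einstein surfaces]{A short classification of axi-symmetric quasi-Einstein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Colling, Dunajski, Kunduri and Lucietti which describes the axi-symmetric $m$-quasi-Einstein surfaces with non-closed one-form, both locally and on a two-sphere. The invariance of the vector field follows from a degree count, and the reflection symmetry of the solutions on the sphere from the Gauss--Bonnet formula. Both arguments treat all values of $m$ and of the cosmological constant at once.
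\end{abstract}

\maketitle

\section{Introduction}
An $m$-quasi-Einstein structure on a manifold $M$ consists of a Riemannian metric $g$ and a vector field $X$, with dual one-form $X^\flat$, which satisfy
\begin{equation}\label{QEE}
\mathrm{Ric}(g)=\frac1m X^\flat\otimes X^\flat-\frac12\mathcal L_Xg+\lambda g
\end{equation}
for constants $m\neq0$ and $\lambda$. For $m=2$ this is the equation induced on a cross-section of an extremal vacuum horizon with cosmological constant $\lambda$.

The axi-symmetric solutions on $S^2$ with $m=2$ and $\td X^\flat\not\equiv0$ are the extreme Kerr horizons and their analogues with $\lambda\neq0$ \cite{LP,KL09,KL13}. For general $m$ the axi-symmetric solutions were found by Colling, Dunajski, Kunduri and Lucietti \cite{CDKL}. On $S^2$ the symmetry is automatic unless $0<m<2$ \cite{DL,CD}, so their result is the last step in the classification of quasi-Einstein two-spheres outside this range. The purpose of this paper is to give a simpler proof of it.

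\begin{theorem}[{\cite[Theorem 1.1]{CDKL}}]\label{main}
Suppose that $(g,X)$ satisfies \eqref{QEE} on a connected surface $M$, that $\td X^\flat\not\equiv0$, and that $U(1)$ acts non-trivially on $M$ by isometries of $g$.
\begin{itemize}
\item[(i)] Around every point not fixed by the action there are coordinates $(x,\phi)$ in which
\begin{equation}\label{normal}
g=\frac{\td x^2}{B(x)}+B(x)\,\td\phi^2,\qquad
X^\flat=-\frac{m}{1+x^2}\big(x\,\td x-B(x)\,\td\phi\big),
\end{equation}
where, for some constants $b$ and $c$,
\begin{equation}\label{B}
B(x)=\begin{cases}
\big(bx+cF(x)\big)(1+x^2)^{-m/2}-\dfrac{\lambda(1+x^2)}{m+1}, & m\neq-1,\\[8pt]
x\big(b-\lambda\arcsinh x\big)\sqrt{1+x^2}+c(1+x^2), & m=-1,
\end{cases}
\end{equation}
and $F(x)={}_2F_1\big(-\frac12,-\frac m2;\frac12;-x^2\big)$.
\item[(ii)] The structure \eqref{normal} extends smoothly to $S^2$ if $b=0$ and $c$ is as follows, a dash meaning that no value is allowed:
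\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & $\lambda=0$ & $\lambda>0$ & $\lambda<0$\\ \hline
$m>0$ & $c>0$ & $c>\frac{\lambda}{m+1}$ & $c>\frac{|\lambda|}{m+1}c_0$\\
$-1<m<0$ & -- & $c>\frac{\lambda}{m+1}$ & --\\
$m=-1$ & -- & $c>0$ & --\\
$m<-1$ & -- & $\frac{\lambda}{m+1}<c<0$ & --
\end{tabular}
\end{center}
Here $c_0=\min_{x>x_0}(1+x^2)^{m/2+1}/|F(x)|$, and $x_0$ is the only positive zero of $F$.
\item[(iii)] If $M=S^2$, then $(g,X)$ is one of the structures in \textup{(ii)}.
\end{itemize}
\end{theorem}

The action is not assumed to preserve $X$, and in (i) the surface need not be compact, complete or orientable. The fixed points are isolated, and their omission from (i) is implicit in \cite{CDKL}: it turns out that $X$ vanishes there, whereas the one-form in \eqref{normal} has no zeros.

The proof in \cite{CDKL}, which is the only one we know for general $m$, has two difficult steps. The first is to show that $X$ is invariant. This is done by proving that solutions are real analytic, deriving a second set of integrability conditions, and computing two coefficients of a resultant, with separate arguments for $m=-4$ and $(m,\lambda)=(-1,0)$. The invariance results in \cite{DL,KaL} and \cite[Theorem 1.1]{CD} cannot replace this step, as they concern a particular Killing field on a closed manifold and exclude $0<m<2$. We keep from \cite{CDKL} the idea of looking for an algebraic equation with invariant coefficients, but we never compute one. A count of degrees shows that the function $\star\td X^\flat$ is a root of a \emph{monic} polynomial with such coefficients (Proposition \ref{inherit} in \S\ref{secred}). A monic polynomial cannot vanish identically, so there are no exceptional cases, and analyticity is not needed.

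The second difficult step is to show that $b=0$ on $S^2$. As observed in \cite[Lemma 4.5]{CDKL}, regularity at the poles forces a product of two factors to vanish. The unwanted factor is excluded there by studying auxiliary functions in several ranges of the parameters. We show that, suitably written, it equals a non-zero multiple of $\int_M|X|^2$ (Lemma \ref{parity} in \S\ref{secsphere}).

The remaining ingredients are known, and we include their short proofs. The prolongation in \S\ref{secgen} is due to Nurowski and Randall \cite{NR}. The normal form comes from a first order equation which is linearised by inverting $X$. This device appears for $m=2$ in \cite{JK} and underlies the K\"ahler potential of \cite{DL,CDKL}, whose fourth order equation we do not need. The first integral \eqref{Gprime}, the integral formula for $F$ and the regularity criterion are those of \cite{CDKL}, and our derivation of the table condenses the one given there.

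\section{The quasi-Einstein equation in two dimensions}\label{secgen}
Throughout, $M$ is a connected surface and all data are smooth. Let $\kappa$ be the Gauss curvature of $g$, and put
\[
Y=-\frac1mX,\qquad \sigma=\frac{\kappa-\lambda}{m},\qquad \tau=\kappa+\sigma.
\]
Since $\mathrm{Ric}(g)=\kappa g$, equation \eqref{QEE} reads
\begin{equation}\label{Yeq}
\tfrac12\mathcal L_Yg+Y^\flat\otimes Y^\flat=\sigma g.
\end{equation}

\subsection{Prolongation}
Choose a local orientation, let $J$ be the rotation by $\pi/2$, and define a function $\omega$ by $\td Y^\flat=2\omega\,\mathrm{vol}$. Then \eqref{Yeq} says that, for every tangent vector $v$,
\begin{equation}\label{dY}
\nabla_vY=\sigma v-\langle Y,v\rangle Y+\omega Jv.
\end{equation}

\begin{lemma}[\cite{NR}]\label{prolong}
Every solution of \eqref{Yeq} satisfies
\begin{align}
\nabla\omega&=-3\omega Y+J(\tau Y+\nabla\sigma),\label{domega}\\
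6\omega^2&=2\tau|Y|^2+\langle\nabla(3\sigma+\tau),Y\rangle+\Delta\sigma+2\sigma\tau.\label{quadric}
\end{align}
\end{lemma}
\begin{proof}
For a positive orthonormal frame the Ricci identity is $\nabla^2_{e_1,e_2}Y-\nabla^2_{e_2,e_1}Y=-\kappa JY$. The three terms of \eqref{dY} contribute to its left-hand side, respectively,
\[
J\nabla\sigma,\qquad -2\omega Y+\nabla_{JY}Y=\sigma JY-3\omega Y,\qquad -\nabla\omega .
\]
This gives \eqref{domega}. Hence $3\omega JY+\tau Y+\nabla\sigma=-J\nabla\omega$ is divergence-free. Expanding its divergence with
\[
\dv Y=2\sigma-|Y|^2,\qquad \dv JY=-2\omega,\qquad
\langle\nabla\omega,JY\rangle=\tau|Y|^2+\langle\nabla\sigma,Y\rangle
\]
gives \eqref{quadric}.
\end{proof}

\subsection{Adapted coordinates}
Let $K\not\equiv0$ be a Killing field. Its zeros are isolated, so $M_0=\{K\neq0\}$ is connected and dense. Each point of $M_0$ lies in a coordinate rectangle, which we call an \emph{adapted chart}, where
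\begin{equation}\label{chart}
g=\td r^2+k(r)^2\td\theta^2,\qquad k>0,\qquad K=\partial_\theta .
\end{equation}
We orient the chart by the frame $e_1=\partial_r$, $e_2=k^{-1}\partial_\theta$, and write $Y=Y_1e_1+Y_2e_2$. With a dot denoting $\td/\td r$ and $H=\dot k/k$, we have
\begin{equation}\label{frame}
\nabla_{e_1}e_i=0,\qquad \nabla_{e_2}e_i=HJe_i,\qquad \kappa=-\ddot k/k .
\end{equation}
In particular $\sigma$ and $\tau$ depend only on $r$.

\section{Reduction by a Killing field}\label{secred}
In this section we show that $X$ is invariant, and then integrate \eqref{QEE}.

\subsection{Inheritance of symmetry}
All that we use from \eqref{quadric} is that $\omega^2$ is a polynomial of degree at most two in $Y$, with invariant coefficients.

\begin{prop}\label{inherit}
Let $(g,X)$ satisfy \eqref{QEE} on a connected surface, with $\td X^\flat\not\equiv0$. Then $[K,X]=0$ for every Killing field $K$ of $g$.
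\end{prop}
\begin{proof}
We may assume $K\not\equiv0$. We first show that $K(\omega)=0$ in every adapted chart. Let $P_d$ be the space of functions on the chart that can be written as polynomials of degree at most $d$ in $Y_1,Y_2$, with coefficients smooth functions of $r$. By \eqref{dY}--\eqref{quadric} and \eqref{frame},
\begin{equation}\label{rules}
e_i(Y_j)+Y_iY_j\in P_1+\omega P_0,\qquad
e_i(\omega)+3\omega Y_i\in P_1,\qquad
\omega^2\in P_2 .
\end{equation}
Set
\[
W_1=P_2+\omega P_1,\qquad W_2=P_2+\omega P_2,\qquad L_if=e_i(f)+2Y_if .
\]
We claim that
\begin{equation}\label{maps}
L_iP_2\subset W_1,\qquad L_iW_1\subset W_2 .
\end{equation}
Indeed $e_i(P_0)\subset P_0$ and $L_iP_1\subset P_2+\omega P_0$, while on quadratic monomials the cubic terms cancel:
\[
L_i(Y_jY_l)=Y_j\big(e_i(Y_l)+Y_iY_l\big)+Y_l\big(e_i(Y_j)+Y_iY_j\big)\in W_1 .
\]
This proves the first inclusion. For the second it remains to note that, if $f\in P_1$, then $L_i(\omega f)=f\,e_i(\omega)+\omega L_if$ lies in $W_2+\omega^2P_0=W_2$.

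Now apply these operators twice to $\omega^2\in P_2$. First,
\[
L_i(\omega^2)+4\omega^2Y_i=2\omega\big(e_i(\omega)+3\omega Y_i\big)\in\omega P_1 ,
\]
so $\omega^2Y_i\in W_1$ by \eqref{maps}. Thus $\omega^2P_1\subset W_1$. Secondly,
\[
L_j(\omega^2Y_i)+5\omega^2Y_iY_j
=2\omega Y_i\big(e_j(\omega)+3\omega Y_j\big)+\omega^2\big(e_j(Y_i)+Y_iY_j\big).
\]
The right-hand side lies in $\omega P_2+\omega^2P_1+\omega^3P_0\subset W_2$, and $L_j(\omega^2Y_i)\in W_2$ by \eqref{maps}. So $\omega^2Y_iY_j\in W_2$, and altogether
\[
\omega^2P_2\subset P_2+\omega P_2 .
\]

We finish with the determinant trick from the theory of integral extensions (cf.\ \cite[Proposition 5.1]{AM}). The last inclusion provides $6\times6$ matrices $A_0(r)$, $A_1(r)$ such that the column $\mathbf y=(1,Y_1,Y_2,Y_1^2,Y_1Y_2,Y_2^2)^T$ satisfies $\omega^2\mathbf y=(A_0+\omega A_1)\mathbf y$. As $\mathbf y$ is nowhere zero,
\[
\det\big(\omega^2I-\omega A_1(r)-A_0(r)\big)=0 .
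\]
For each $r$ this is a monic equation of degree $12$ for $\omega$. The continuous function $\theta\mapsto\omega(r,\theta)$ therefore takes finitely many values, and is constant. Hence $K(\omega)=0$.

Put $V=[K,Y]$. The Lie derivatives of \eqref{domega} and \eqref{dY} along $K$ now give
\[
(\tau J-3\omega)V=0,\qquad \nabla_vV=-\langle V,v\rangle Y-\langle Y,v\rangle V
\]
in every adapted chart. Since $\det(\tau J-3\omega)=\tau^2+9\omega^2$, and $\omega\neq0$ somewhere in $M_0$, the first equation shows that $V$ vanishes at a point of $M_0$. The second is a linear homogeneous ODE for $V$ along any curve in $M_0$. So $V=0$ on $M_0$, and by continuity on $M$.
\end{proof}

\begin{remark}
The relation between $\sigma$ and $\kappa$ was used only to ensure that $K(\sigma)=0$. The proposition therefore holds for \eqref{Yeq} with any $K$-invariant function $\sigma$, that is, for the generalised extremal horizon equation of \cite{KaL} with an invariant source.
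\end{remark}

\subsection{The local solution}
From now on $\rho=1+x^2$, and a prime denotes $\td/\td x$.

\begin{prop}\label{local}
Let $(g,X)$ be as in Proposition \ref{inherit}, and let $K\not\equiv0$ be a Killing field. In any adapted chart there are a constant $\beta\neq0$ and a function $x(r)$ such that, with
\begin{equation}\label{change}
\dot x=k/\beta,\qquad \phi=\beta\theta,\qquad B=k^2/\beta^2,
\end{equation}
the structure takes the form \eqref{normal}, and
\begin{equation}\label{ode}
\Big(B'+\frac{mxB}{\rho}\Big)'+\frac{mB}{\rho}+2\lambda=0 .
\end{equation}
Conversely, \eqref{normal} satisfies \eqref{QEE} for every positive solution $B$ of \eqref{ode}.
\end{prop}
\begin{proof}
By Proposition \ref{inherit}, $Y_1$ and $Y_2$ depend only on $r$. The components of \eqref{Yeq} are then
\begin{equation}\label{comps}
\dot Y_1+Y_1^2=\sigma,\qquad \dot Y_2=(H-2Y_1)Y_2,\qquad HY_1+Y_2^2=\sigma .
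\end{equation}
By the middle equation the zero set of $\langle Y,K\rangle=kY_2$ is open and closed in $M_0$. If it were all of $M_0$, then $Y^\flat=Y_1(r)\td r$ would be closed. So $Y_2$ has no zeros.

In terms of $u=Y_1+\ii Y_2$, the system \eqref{comps} is equivalent to its last equation together with $\dot u=Hu-u^2$, that is,
\[
\frac{\td}{\td r}\Big(\frac ku\Big)=k .
\]
Thus the imaginary part of $k/u$ is a non-zero constant $\beta$, and $k/u=\beta(x+\ii)$ with $\dot x=k/\beta$. Hence
\[
Y_1=\frac{kx}{\beta\rho},\qquad Y_2=-\frac{k}{\beta\rho},
\]
which with \eqref{change} gives \eqref{normal}. Moreover $B'=2\dot k/\beta$ and $B''=-2\kappa$, so the last equation of \eqref{comps}, multiplied by $2m$, becomes
\[
\frac{mxB'}{\rho}+\frac{2mB}{\rho^2}=-B''-2\lambda .
\]
This is \eqref{ode}. For the converse take $\beta=1$, $k=\sqrt B$, $\td r=\td x/\sqrt B$ and reverse the steps.
\end{proof}

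Equation \eqref{ode} is linear and has no real singular points, so its solutions extend to all of $\R$. After multiplication by $x$ it integrates to
\begin{equation}\label{first}
xB'+\Big(\frac{mx^2}{\rho}-1\Big)B+\lambda x^2=-\alpha,\qquad \alpha=B(0).
\end{equation}
For $x\neq0$ this can be written as
\begin{equation}\label{Gprime}
G'=-\rho^{m/2}\Big(\frac{\alpha}{x^2}+\lambda\Big),\qquad\text{where}\quad G=\frac{\rho^{m/2}B}{x}.
\end{equation}

\begin{lemma}\label{solve}
The solutions of \eqref{ode} are exactly the functions \eqref{B}. For these, $\alpha=c-\frac{\lambda}{m+1}$ if $m\neq-1$, and $\alpha=c$ if $m=-1$.
\end{lemma}
\begin{proof}
The function $F$ is even and real analytic on $\R$, and its series at $0$ is $\sum_{n\geq0}\binom{m/2}{n}\frac{x^{2n}}{1-2n}$. Therefore $F-xF'=\rho^{m/2}$, which is the first of the identities
\begin{equation}\label{Fid}
\Big(\frac Fx\Big)'=-\frac{\rho^{m/2}}{x^2},\qquad
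\Big(\frac{\rho^{m/2+1}}{x}\Big)'=\rho^{m/2}\Big(m+1-\frac1{x^2}\Big).
\end{equation}
The second is a direct differentiation. Together with $(\arcsinh x)'=\rho^{-1/2}$ they show that \eqref{B} satisfies \eqref{Gprime} with the stated $\alpha$. Hence it satisfies \eqref{ode} for $x\neq0$, and by continuity at $x=0$. The initial values $B(0)=\alpha$ and $B'(0)=b$ are arbitrary, so there are no other solutions.
\end{proof}

\section{Solutions on a two-sphere}\label{secsphere}
Let $B$ be given by \eqref{B}. We call an interval $[x_1,x_2]$ \emph{admissible} if $B>0$ in its interior and
\begin{equation}\label{adm}
B(x_1)=B(x_2)=0,\qquad B'(x_1)=-B'(x_2)=\delta>0 .
\end{equation}
This is the usual condition for the absence of conical singularities.

\begin{lemma}\label{smooth}
If $[x_1,x_2]$ is admissible, then \eqref{normal}, with $x_1<x<x_2$ and $\phi$ of period $4\pi/\delta$, extends to a smooth solution of \eqref{QEE} on $S^2$. Every solution on $S^2$ satisfying the hypotheses of Theorem \ref{main} is obtained in this way.
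\end{lemma}
\begin{proof}
Near either endpoint put $t=\sqrt B$ and $\psi=\delta\phi/2$, and regard $(t,\psi)$ as polar coordinates on a disc. The zero of $B$ is simple, so $x$ is a smooth function of $t^2$. Then
\[
g=\frac{4}{\delta^2}\big(\td t^2+t^2\td\psi^2\big)+\frac{4}{t^2}\Big(\frac1{(B')^2}-\frac1{\delta^2}\Big)(t\,\td t)^2,\qquad
X^\flat=-\frac m\rho\Big(x\,\td x-\frac2\delta\,t^2\td\psi\Big).
\]
The coefficient of $(t\,\td t)^2$ is a smooth function of $t^2$, and $t^2$, $t\,\td t$, $t^2\td\psi$ are smooth on the disc. So the structure extends over both poles, where \eqref{QEE} holds by continuity.

Conversely, a metric on $S^2$ with a non-trivial isometric circle action is rotationally symmetric (see e.g.\ \cite{CLT}). That is, geodesic polar coordinates about a fixed point cover the complement of the two fixed points and, after rescaling the generator $K$, have the form \eqref{chart} with $0<r<r_0$ and $\theta$ of period $2\pi$, where $k(0)=k(r_0)=0$ and $\dot k(0)=-\dot k(r_0)=1$. Apply Proposition \ref{local}, whose proof is unaffected by the periodicity of $\theta$, and Lemma \ref{solve}. By \eqref{change}, $x$ ranges over a bounded interval at whose ends $B$ vanishes. Since $B'=2\dot k/\beta$, this interval is admissible with $\delta=2/|\beta|$, and $\phi$ has period $2\pi|\beta|=4\pi/\delta$.
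\end{proof}

\subsection{The function $F$}
The table depends on the following properties of $F$.

\begin{lemma}\label{Flemma}
As $x\to\infty$, $F(x)/x$ tends to a limit $\ell$, with $0<\ell<\infty$ if $m<0$ and $-\infty\leq\ell<0$ if $m>0$. If $m>0$, then $F$ has a single positive zero $x_0$, we have $0\leq F\leq1$ on $[0,x_0]$ and $F<0$ on $(x_0,\infty)$, and the minimum defining $c_0$ is attained.
\end{lemma}
\begin{proof}
By \eqref{Fid} and $F=1+O(x^2)$, the function $F/x$ is strictly decreasing for $x>0$, and
\[
\frac{F(x)}x=\frac1x+\int_0^x\frac{1-(1+y^2)^{m/2}}{y^2}\,\td y .
\]
The integrand has the sign of $-m$, which gives all the claims but the last. For $m>0$ and $x>x_0$,
\[
|F(x)|=x\int_{x_0}^x\frac{(1+y^2)^{m/2}}{y^2}\,\td y\leq\frac{x\rho^{m/2}}{x_0}.
\]
So $\rho^{m/2+1}/|F|$ tends to infinity at both ends of $(x_0,\infty)$.
\end{proof}

\subsection{Parity and the range of $c$}
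We evaluate the two equations \eqref{ode} and \eqref{first} between the poles.

\begin{lemma}\label{parity}
If $[x_1,x_2]$ is admissible, then $x_1=-x_2$ and $b=0$. Moreover $m>0$ or $\lambda>0$.
\end{lemma}
\begin{proof}
Integrating \eqref{ode} over $[x_1,x_2]$ and using \eqref{adm}, we get
\begin{equation}\label{GB}
\delta-\lambda(x_2-x_1)=\frac m2\int_{x_1}^{x_2}\frac B\rho\,\td x\neq0 .
\end{equation}
As $\delta>0$, this is impossible if $m<0$ and $\lambda\leq0$. Evaluating \eqref{first} at the two endpoints gives $\delta x_1+\lambda x_1^2=-\delta x_2+\lambda x_2^2$, or
\[
(x_1+x_2)\big(\delta-\lambda(x_2-x_1)\big)=0 .
\]
By \eqref{GB}, $x_1=-x_2$. The odd part of $B$, which is $bx\rho^{-m/2}$ for every $m$, then vanishes at $x_2>0$. Hence $b=0$.
\end{proof}

\begin{remark}
Since $|X|^2=m^2B/\rho$, the equality in \eqref{GB} is the Gauss--Bonnet formula $\int_{S^2}(|X|^2/m+2\lambda)\,\mathrm{vol}=8\pi$. In \cite[Proposition 2.1]{CDKL} this formula is used to restrict the genus.
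\end{remark}

\begin{prop}\label{range}
Let $b=0$. Then $B$ has an admissible interval if and only if $(m,\lambda,c)$ is as in the table of Theorem \ref{main}.
\end{prop}
\begin{proof}
The function $B$ is even. By Lemma \ref{parity}, it has an admissible interval exactly when $\alpha=B(0)>0$ and its first positive zero exists and is simple. The same lemma accounts for the dashes in the table. Every other entry implies $\alpha>0$, so we assume this from now on. It means that $c>\frac{\lambda}{m+1}$ if $m\neq-1$, and $c>0$ if $m=-1$.

On $(0,\infty)$ the function $G$ in \eqref{Gprime} has the same zeros as $B$, with the same multiplicities, and $G\to+\infty$ as $x\to0$. If $\lambda\geq0$ then $G'<0$, and if $\lambda<0$ the only critical point of $G$ is its global minimum. In either case the first zero exists and is simple if and only if $G$ takes a negative value. For $m\neq-1$ we have
\[
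xG=cF-\frac{\lambda}{m+1}\rho^{m/2+1}.
\]
We now use Lemma \ref{Flemma}.
\begin{itemize}
\item If $\lambda=0$ and $m>0$, then $c>0$ and $G\to c\ell<0$. There is no further condition.
\item If $\lambda>0$ and $m\geq-1$, then $G'\leq-\lambda\rho^{-1/2}$, so $G\to-\infty$. Again there is no further condition.
\item If $\lambda>0$ and $m<-1$, then $\rho^{m/2+1}/x\to0$, so $G$ decreases to $c\ell$. The condition is $c<0$.
\item If $\lambda<0$ and $m>0$, then $xG\geq\min(c,0)+\frac{|\lambda|}{m+1}>0$ on $(0,x_0]$. At a point $x>x_0$ we have $G<0$ exactly when $c>\frac{|\lambda|}{m+1}\rho^{m/2+1}/|F|$. The condition is $c>\frac{|\lambda|}{m+1}c_0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Proposition \ref{local}, applied to the generator of the action, together with Lemma \ref{solve}. For the parameters in (ii), Proposition \ref{range} provides an admissible interval and Lemma \ref{smooth} the extension to $S^2$. Finally, if $M=S^2$, then by Lemma \ref{smooth} the solution comes from an admissible interval. Lemma \ref{parity} gives $b=0$, and Proposition \ref{range} places $c$ in the table. This proves (iii).
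\end{proof}

\end{document}
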